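\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\setenumerate[1]{label=$(\arabic*)$,leftmargin=*}
\setitemize[1]{label=$-$,leftmargin=*}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\def\pv#1{\ensuremath{\mathsf{#1}}}
\def\Cl#1{\ensuremath{\mathcal{#1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Abq}{\pv{Ab}_{q^\infty}}

\begin{document}

\title[Products of commutative pseudovarieties]{Undecidability of
  pointlike and membership problems for products of commutative
  pseudovarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We show that no algorithm decides whether a finite semigroup divides
  a wreath product of three finite commutative semigroups. More
  generally, membership is undecidable for every pseudovariety between
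  $\pv{Sl}*\pv{Ab}*\pv{Ab}$ and $\pv{Com}*\pv{Com}*\pv{Com}$. Two
  factors suffice to make the pointlike problem undecidable: this
  happens for $\pv{Com}*\pv{Com}$, and for $\pv U*\pv{Ab}$ whenever
  \pv U is a commutative pseudovariety containing a nontrivial monoid.
  In particular, the finite metabelian groups have undecidable
  pointlike sets. The metabelian kernel of a finite monoid is not
  computable either, so that this pseudovariety is not tame for any
  implicit signature.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

To decide membership in a product of pseudovarieties of semigroups, one
usually needs to know more about the right factor than its members: one
needs its pointlike sets or, for a pseudovariety of groups, the
associated kernel. Ash \cite{Ash} computed both for the pseudovariety
of all finite groups, and Delgado \cite{Delgado} for the pseudovariety
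\pv{Ab} of finite Abelian groups. Almeida and Steinberg \cite{AS}
introduced tameness with the aim of passing from such algorithms for the
factors to an algorithm for an iterated semidirect product. Their
argument relies on a basis theorem \cite{AW} whose proof was later found
to be incomplete (see \cite[Chapter~3]{RS}), but tameness has remained
a standard approach to pointlike problems. Almeida, Costa, and Zeitoun
\cite{ACZ} established its main ingredient, reducibility, for the
pointlike problem of the aperiodic semigroups. They also showed that
this property passes from a pseudovariety of groups \pv H to
$\pv{DO}\cap\overline{\pv H}$.

It is known that joins and semidirect products of decidable
pseudovarieties may be undecidable \cite{ABR,Rhodes}, and that a
decidable pseudovariety may have undecidable pointlike sets
\cite{RS99}. The closest earlier result to ours is due to Auinger and
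Steinberg \cite{AuS}, who constructed a decidable pseudovariety \pv Q of
metabelian groups such that $\pv{Sl}*\pv Q$ is undecidable. In all these
examples, a pseudovariety is built for the purpose, with an undecidable
problem coded into its definition. For familiar pseudovarieties, the
evidence has been positive. The pseudovariety \pv{Ab} is completely
tame \cite{AD}, and the nilpotent kernel is computable \cite{ASS}.
Pointlike sets are computable for $\overline{\pv H}$ whenever \pv H is
decidable \cite{vGS}, and also for $\pv J*\pv{Ab}$ \cite{PZ}. Finitely
generated subgroups of free metabelian groups are closed in the
profinite topology \cite{Coulbois,Alperin}, and closures of subgroups of
free groups in the pro-metabelian topology are studied in \cite{MST}.

We prove that undecidability already occurs among products of
commutative pseudovarieties. With two factors, it affects pointlike
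sets (Theorem~\ref{t:pointlike}). The examples include
$\pv{Sl}*\pv{Ab}$, $\pv{Com}*\pv{Com}$, the pseudovariety
$\pv{Mab}=\pv{Ab}*\pv{Ab}$ of all finite metabelian groups, and
$\pv{DO}\cap\overline{\pv{Mab}}$. With three factors, it affects
membership (Theorem~\ref{t:membership}). The examples include
$\pv{Sl}*\pv{Ab}*\pv{Ab}$, whose factors are tame, and
$\pv{Com}*\pv{Com}*\pv{Com}$, which corresponds to three rounds of
counting in the sense of Th\'erien \cite{Therien}. It also follows that
Ash's theorem has no metabelian analogue: the metabelian kernel is not
computable (Corollary~\ref{c:kernel}). Our method says nothing about
membership in products of four or more copies of~\pv{Com}.

The proofs simulate a counter machine by affine relations between
integer vectors, in the manner of Minsky \cite{Minsky} and Conway
\cite{Conway}. Configurations are recorded as lamps in a wreath product.
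This idea was used in \cite{LS,LSZ} to show that membership in rational
subsets of certain metabelian groups is undecidable. Those results
concern the rational subsets themselves. Here we have to control their
images in all finite quotients, where a computation may wrap around and
meet other computations.

\section{Preliminaries}
\label{sec:prelims}

General background may be found in \cite{Almeida:book,RS}. We work with
pseudovarieties of semigroups; the proofs apply unchanged to monoids.
We write \pv{Sl} for the finite semilattices and \pv{Com} for the finite
commutative semigroups. For a pseudovariety of groups \pv H, the class
$\pv{DO}\cap\overline{\pv H}$ consists of the finite semigroups in which
every regular \Cl J-class is the direct product of a rectangular band
and a group from~\pv H. We fix two primes $p$ and $q$, \emph{possibly
equal}. The finite elementary Abelian $p$-groups form the pseudovariety
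$\pv{Ab}_p$, and the finite Abelian $q$-groups form~$\Abq$.

The \emph{wreath product} $S\circ T$ is the set $S^{T^1}\times T$ with
the multiplication
$$(F,t)(F',t')=\bigl(x\mapsto F(x)F'(xt),\ tt'\bigr).$$
The pseudovariety $\pv V*\pv W$ consists of the divisors of the
semigroups $S\circ T$ with $S\in\pv V$ and $T\in\pv W$. It contains the
corresponding semidirect products, and the operation $*$ is associative.
We say that a homomorphism $\eta$ \emph{factors through} $\varphi$ if
$\varphi(u)=\varphi(v)$ implies $\eta(u)=\eta(v)$. If $S$ divides $T$,
then every homomorphism $A^+\to S$ factors through one into~$T$.

Two languages $K,L\subseteq A^+$ are \emph{\pv V-separable} if they have
disjoint images under some homomorphism into a member of~\pv V. Suppose
that an onto homomorphism $\eta:A^+\to S$ recognizes both, with $S$
finite. Then $K$ and $L$ fail to be \pv V-separable if and only if some
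set $\{s,t\}$ with $s\in\eta(K)$ and $t\in\eta(L)$ is \pv V-pointlike
\cite{Almeida:alg}. For a pseudovariety of groups \pv H and a finite
monoid $S$, with an onto homomorphism $\eta:A^*\to S$, the
\emph{\pv H-kernel} of $S$ is the set of all $s$ such that every
homomorphism from $A^*$ into a member of \pv H maps some word of
$\eta^{-1}(s)$ to~$1$.

Let $\tau:A^*\to G$ be a homomorphism into a finite group. A word $w$
labels a path starting at $1$ in the Cayley graph of $\tau$, whose edges
are the pairs $(x,a)\in G\times A$. Let $\nu_\tau(w)$ be the function
that counts the traversals of each edge. If we record $\tau(w)$ and the
support of $\nu_\tau(w)$, we obtain a homomorphism into a semidirect
product of a semilattice by~$G$. If we record $\tau(w)$ and
$\nu_\tau(w)$ modulo $p$, we obtain a homomorphism into a semidirect
product of an elementary Abelian $p$-group by~$G$.

Put $\Z_m=\Z/m\Z$. For the homomorphism $A^*\to\Z_m^A$ that counts
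letters modulo $m$, we denote the Cayley graph by $\Cl C_m$ and the
counting function by~$\nu_m$.

\begin{Lemma}
  \label{l:wreath}
  Let $u,v\in A^*$ be such that $\nu_m(u)\equiv\nu_m(v)\pmod m$.
  \begin{enumerate}
  \item\label{i:wreath-1} Every homomorphism from $A^*$ into a finite
    metabelian group of exponent dividing $m$ identifies $u$ and $v$.
  \item\label{i:wreath-2} Suppose also that $\nu_m(u)$ and $\nu_m(v)$
    are both at least $m$ on every edge where they differ. Let $z$ be a
    word in which each letter occurs exactly $m$ times. If $S$ and $T$
    are commutative semigroups in which all $m$th powers are idempotent,
    then every homomorphism $A^+\to S\circ T$ identifies $zu$ and~$zv$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  The paths of $u$ and $v$ in $\Cl C_m$ end at the same vertex. For
  \ref{i:wreath-2}, let the homomorphism be $a\mapsto(F_a,\tau(a))$. The
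  element $\tau(zw)$ depends only on the end $y$ of the path of $w$;
  call it $t_y$. The first component of the image of $zw$, evaluated at
  $x$, is that of $z$ multiplied by
  $$\prod_{(y,a)}F_a(xt_y)^{\nu_m(w)(y,a)}.$$
  For $i\ge m$, a power $s^i$ depends only on $i$ modulo $m$, which
  gives \ref{i:wreath-2}. A metabelian group $G$ embeds in
  $G'\circ(G/G')$. The same formula then gives \ref{i:wreath-1}, since
  in groups neither $z$ nor the lower bound is needed.
\end{proof}

\section{Affine systems modulo an integer}
\label{sec:affine}

Let $\pi_1$ and $\pi_2$ be the projections of $\Z^6=\Z^3\times\Z^3$. An
\emph{affine system} consists of the following data:
\begin{itemize}
\item a finite set $\Sigma$ of states, some of which are \emph{final},
  with an initial state $\iota$;
\item a projection $\pi_s\in\{\pi_1,\pi_2\}$ for each state $s$, with
  $\pi_\iota=\pi_1$;
\item \emph{rules} $(s_j,C_j,s_j')$, for $j=1,\ldots,r$, where
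  $s_j,s_j'\in\Sigma$ and $C_j=c_j+\Lambda_j$ is a coset of a subgroup
  $\Lambda_j$ of~$\Z^6$.
\end{itemize}
For each $m\ge1$, it defines a directed graph $\Cl G_m$ on
$\Sigma\times\Z_m^3$, whose edges are the reductions modulo $m$ of
$$(s_j,\pi_{s_j}(x))\longrightarrow(s_j',\pi_{s_j'}(x))
\qquad(x\in C_j).$$
A vertex is final if its state is. For $n\in\mathbb N$, let $o_n$ be the
vertex $(\iota,(q^n,1,1))$.

\begin{Thm}
  \label{t:affine}
  There are an affine system and a nonrecursive set
  $X\subseteq\mathbb N$ with the following properties.
  \begin{enumerate}
  \item\label{i:affine-1} If $n\notin X$ then, for every $m$, there is a
    path in $\Cl G_m$ from $o_n$ to a final vertex.
  \item\label{i:affine-2} If $n\in X$ then, for every sufficiently large
    power $m$ of $q$, there is a set $\Omega$ of vertices of $\Cl G_m$
    which contains $o_n$, contains no final vertex and no directed
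    cycle, and is such that every edge with one end in $\Omega$ has both
    ends in~$\Omega$.
  \end{enumerate}
\end{Thm}

\begin{proof}
  By \cite{Minsky}, there is a deterministic two-counter machine such
  that the set $X$ of all $n$ for which it halts from the configuration
  $(s_0,n,0)$ is not recursive. Each instruction either increments a
  counter, or tests a counter for zero and decrements it if it is
  positive.

  We first disregard the projections $\pi_s$, and describe rules as
  cosets of pairs of vectors $\xi\to\xi'$. We use the states of the
  machine, a new initial state $\iota$, and a new state which is the
  only final one. An instruction on the first counter gives the
  following rules between the corresponding states:
  \begin{align*}
    \text{increment:}&\quad (x,y,z)\to(qx,y,qz);\\
    \text{zero test:}&\quad (x,y,z)\to(x,y,qz)
    \quad\text{for }x\equiv1\ (\mathrm{mod}\ q);\\
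    \text{decrement:}&\quad (qx,y,z)\to(x,y,qz).
  \end{align*}
  Instructions on the second counter act on $y$ in the same way. We add
  a \emph{start rule} from $\iota$ to $s_0$, and an \emph{exit rule}
  from each state of the machine to the final state:
  \begin{align*}
    \text{start:}&\quad (x,y,1)\to(x,y,z)
    \quad\text{for }z\equiv1\ (\mathrm{mod}\ q);\\
    \text{exit:}&\quad (x,y,0)\to(x,y,0).
  \end{align*}

  Suppose that $n\notin X$, and write $m=q^km'$ with $m'$ prime to $q$.
  Apply the start rule with a multiple $z$ of $m'$, and then follow the
  machine, a counter value $c$ being represented by $q^c$. After $k$
  steps, the third coordinate is divisible by $m$. Hence an exit rule
  applies modulo $m$, which proves~\ref{i:affine-1}.

  Now suppose that the machine halts from $(s_0,n,0)$ after $N$ steps.
  Let \Cl T be the set of all $(s,c,c',t)$, with $0\le t\le N$, such
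  that the machine leads from $(s,c,c')$ to the same halting
  configuration in exactly $N-t$ steps. This set is finite, since a step
  changes a counter by at most one. Say that a vector of $\Z^3$ has
  \emph{type} $(c,c',t)$ if it is $(q^cu_1,q^{c'}u_2,q^tu_3)$ with
  $u_1\equiv u_2\equiv u_3\equiv1\pmod q$. Let $\widetilde\Omega$
  consist of
  \begin{itemize}
  \item the pairs $(s,\xi)$ where $\xi$ has a type $(c,c',t)$ with
    $(s,c,c',t)\in\Cl T$;
  \item the pairs $(\iota,\xi)$ where $\xi$ has a type $(c,c',0)$ with
    $(s_0,c,c',0)\in\Cl T$.
  \end{itemize}
  Consider an edge over $\Z$ given by an instruction. By inspection of
  the three rules, if one of its ends has a type then so has the other,
  the two types describe a step of the machine, and $t$ increases by one
  along the edge. Since the machine is deterministic, if one end lies in
  $\widetilde\Omega$ then so does the other. The same is true of start
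  edges, whose ends have the same type, if any, with $t=0$. No end of an
  exit edge lies in $\widetilde\Omega$.

  The set of vectors of type $(c,c',t)$ is a union of classes modulo
  $q^k$ whenever $k>\max(c,c',t)$. Hence, for every sufficiently large
  power $m$ of $q$, the set $\widetilde\Omega$ is the full preimage of
  its reduction $\Omega$ modulo $m$. Every edge modulo $m$ is the
  reduction of an edge over $\Z$, so that no edge enters or leaves
  $\Omega$. Finally, $\iota$ has no incoming edges, and $t$ increases
  along all edges in $\Omega$ other than start edges. Thus $\Omega$
  contains no directed cycle, which proves~\ref{i:affine-2}.

  To obtain an affine system, replace each state $s$ by two states
  $(s,1)$ and $(s,2)$, with projections $\pi_1$ and $\pi_2$, and take
  $(\iota,1)$ as initial state. Replace each rule $(s,C,s')$ by
  $((s,1),C,(s',2))$ and $((s,2),C^\circ,(s',1))$, where $C^\circ$ is
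  obtained from $C$ by exchanging the two factors $\Z^3$. Paths lift to
  the resulting graph, and $\Omega$ may be replaced by its preimage.
\end{proof}

The system and the set $X$ given by Theorem~\ref{t:affine} are fixed for
the remainder of the paper.

\section{Undecidability of pointlike sets}
\label{sec:pointlike}

\begin{Thm}
  \label{t:pointlike}
  Let \pv U be either \pv{Sl} or $\pv{Ab}_p$, and let \pv V be a
  pseudovariety such that
  $$\pv U*\Abq\ \subseteq\ \pv V\ \subseteq\
  (\pv{Com}*\pv{Com})\vee(\pv{DO}\cap\overline{\pv{Mab}}).$$
  Then it is undecidable whether a given two-element subset of a finite
  semigroup is \pv V-pointlike.
\end{Thm}

We begin by describing the languages used in the proof. They will serve
again in Section~\ref{sec:membership}.

Let \Cl L be the set of the following symbols, called \emph{lamps}: an
\emph{arrival} $\alpha_s$ and a \emph{departure} $\delta_s$ for each
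$s\in\Sigma$; the \emph{pins} $f_0,\ldots,f_{r+1}$; and two further
symbols $g$ and $h$. Put $B=\{t_1,\ldots,t_6\}\cup\Cl L$ and
$A=B\cup\{\bar b:b\in B\}$. The letters $\bar b$ are ordinary letters,
and homomorphisms need not map them to inverses. Define
$$\theta:A^*\to\Z^B=\Z^6\times\Z^{\Cl L}$$
by sending $b$ to the corresponding basis vector and $\bar b$ to its
negative. Let $\theta_m$ be the reduction of $\theta$ modulo~$m$.

The \emph{blocks} are the letters $t_k$ and $\bar t_k$ and, for
$\ell\in\Cl L$, the words $\bar\ell\ell$ and $[\ell]=\ell\bar\ell$. They
form a prefix code, and $\theta$ maps them into $\Z^6$. A product of
blocks \emph{lights} $\ell$ at the \emph{position} $\theta(u')$ for each
of its factorizations $u'[\ell]u''$ into blocks. Once $m\ge2$ is fixed,
positions are taken modulo $m$. They can be read from the Cayley graph
of $\theta_m$ as follows:
\begin{equation}
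  \label{eq:read}
  \parbox[c]{.84\textwidth}{the edge labeled $\ell$ that leaves $(x,0)$,
    and the edge labeled $\bar\ell$ that enters $(x,0)$, are each
    traversed as many times as $\ell$ is lit at~$x$.}
\end{equation}
An arrival $\alpha_s$ or a departure $\delta_s$ lit at $x$ is said to
\emph{represent} the vertex $(s,\pi_s(x))$ of~$\Cl G_m$.

For $c\in\Z^6$, let $w_c$ be a shortest word in the letters
$t_k,\bar t_k$ such that $\theta(w_c)=c$. For a subgroup $\Lambda$ of
$\Z^6$, let $M(\Lambda)$ be the submonoid generated by the words
$\bar bb$ ($b\in B$) and by finitely many words $w_c$ whose values $c$
generate $\Lambda$ as a monoid. We write $M_0=M(\{0\})$, and we take for
$M=M(\Z^6)$ the submonoid generated by all blocks other than the
$[\ell]$. Put $x_n=(q^n,1,1,0,0,0)$, and define regular languages by
\begin{align*}
  P_0&=\{w_{x_n}[\alpha_\iota]w_{-x_n}\},\\
  P_j&=\bigl(M(\Lambda_j)\cup
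  \{w_{c_j}[\delta_{s_j}][\alpha_{s_j'}]w_{-c_j}\}\bigr)^*
  \qquad(j=1,\ldots,r),\\
  P&=[f_0]P_0\,[f_1]P_1\cdots[f_r]P_r\,[f_{r+1}],\\
  Q&=\Bigl(M\cup\bigcup_{s\in\Sigma}[\alpha_s]M(\ker\pi_s)[\delta_s]
  \cup\{[\alpha_s]:s\text{ final}\}\Bigr)^*,\\
  R&=\bigl(M_0\cup\{[f_0],\ldots,[f_{r+1}]\}\bigr)^*.
\end{align*}
Among the factors, only $P_0$ depends on $n$. A word of $P$ lists edges
of $\Cl G_m$, sorted by rule, while a word of $Q$ matches arrivals with
departures at the same vertex. The pins will force each factor from
$P_j$ to start at position~$0$.

\begin{Lemma}
  \label{l:obstruction}
  Let $n\in X$, and let $m\ge2$ and $\Omega$ be as in
  Theorem~\ref{t:affine}. Let $u\in P$ light all its pins at position
  $0$, and let $v\in Q$, read from any position.
  \begin{enumerate}
  \item\label{i:obs-1} Give weight $1$ to the arrivals and weight $-1$
    to the departures that represent vertices of $\Omega$, and weight
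    $0$ to all other lit lamps. Then $u$ has total weight $1$ and $v$
    has total weight~$0$.
  \item\label{i:obs-2} Even disregarding multiplicities, $u$ and $v$ do
    not light the same arrivals and departures at the same positions.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  For $j\ge1$, the factor of $u$ from $P_j$ starts at position $0$. It
  therefore lights $\delta_{s_j}$ and $\alpha_{s_j'}$ together, at
  positions in $C_j$. So $u$ lights an arrival representing $o_n$, and
  otherwise lights its departures and arrivals in pairs that represent
  the two ends of an edge. The word $v$ lights arrivals and departures
  in pairs that represent the same vertex, apart from arrivals
  representing final vertices. The properties of $\Omega$ now
  give~\ref{i:obs-1}.

  Suppose that \ref{i:obs-2} fails, and let $Z$ be the set of vertices
  of $\Omega$ represented by lit arrivals. Then $o_n\in Z$. A vertex
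  $\zeta\in Z$ is not final, so that $v$ lights a departure representing
  $\zeta$. As $u$ lights it too, there is an edge from $\zeta$ to a
  vertex of $Z$. Hence $\Omega$ contains a directed cycle, which is a
  contradiction.
\end{proof}

For $n\notin X$, we work in the larger graph $\Cl C_m$. The vertices
reached from $0$ by products of blocks are called \emph{sites}. They
form a subgroup of $\Z_m^A$, and $\theta$ assigns to each of them a
position in $\Z_m^6$. The subgroup of sites of position $0$ is generated
by the images of the words $\bar bb$. Therefore,
\begin{equation}
  \label{eq:connect}
  \parbox[c]{.84\textwidth}{if the positions of two sites differ by an
    element of $\Lambda$ modulo $m$, then some word of $M(\Lambda)$
    leads from the first to the second.}
\end{equation}
The \emph{illumination} of a product of blocks $u$, read from a given
site, is the multiset of the pairs $(\ell,y)$ for which a block $[\ell]$
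of $u$ starts at the site $y$. Let $u^\flat\in M$ be obtained from $u$
by replacing each block $[\ell]$ by $\bar\ell\ell$. These two blocks
have the same image in $\Z_m^A$, so that $u$ and $u^\flat$ visit the
same sites. It follows that
\begin{equation}
  \label{eq:flat}
  \nu_m(u)-\nu_m(u^\flat)
  \text{ is an additive function of the illumination of }u.
\end{equation}

\begin{Lemma}
  \label{l:witness}
  Let $n\notin X$ and $m\ge2$. There is a word $u\in P$ which, read from
  $0$, ends at a site of position $0$ and has the following properties.
  \begin{enumerate}
  \item\label{i:wit-1} At every site, there is a closed path labeled by
    a word of $Q$ whose illumination consists of the arrivals and
    departures in that of~$u$.
  \item\label{i:wit-2} At every site of position $0$, there is a closed
    path labeled by a word of $R$ whose illumination consists of the
    pins in that of~$u$.
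  \end{enumerate}
\end{Lemma}

\begin{proof}
  Choose a path in $\Cl G_m$ from $o_n$ to a final vertex. Each of its
  edges is given by a rule $j$ and a point $x\in C_j$. We build the
  factor of $u$ from $P_j$ by running through the edges given by rule
  $j$. For each of them, we move to the position $x-c_j$ with a word of
  $M(\Lambda_j)$, and read
  $w_{c_j}[\delta_{s_j}][\alpha_{s_j'}]w_{-c_j}$. At the end, we return
  to position $0$ with a word of $M(\Lambda_j)$. All pins are then lit
  at position $0$, and \ref{i:wit-2} follows from~\eqref{eq:connect}.

  Each vertex $(s,\xi)$ on the path, other than the last, accounts for
  one arrival $\alpha_s$ and one departure $\delta_s$ of $u$. They are
  lit at sites whose positions are both mapped to $\xi$ by $\pi_s$. By
  \eqref{eq:connect}, a word of $[\alpha_s]M(\ker\pi_s)[\delta_s]$,
  read from the first of these sites, lights exactly these two lamps.
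  The one remaining arrival has a final state. Joining the pieces by
  words of $M$, we obtain~\ref{i:wit-1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pointlike}]
  Let $K=M_0PM$ and $L=RQ\cap A^+$. Automata for these languages can be
  computed from $n$. So it suffices to show that they are
  \pv V-separable if and only if $n\in X$.

  Suppose that $n\in X$, and choose $m$ as in
  Lemma~\ref{l:obstruction}. Consider the homomorphism into a member of
  $\pv U*\Abq$ that records $\theta_m$ together with the support of
  $\nu_{\theta_m}$, if $\pv U=\pv{Sl}$, or together with
  $\nu_{\theta_m}$ modulo $p$, if $\pv U=\pv{Ab}_p$. Assume that it
  identifies some $u\in K$ with some $v\in L$. The word $v$ lights pins
  only at position $0$, and $u$ lights each pin exactly once. By
  \eqref{eq:read}, $u$ lights all its pins at position $0$. We now
  contradict part \ref{i:obs-2} of Lemma~\ref{l:obstruction} if
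  $\pv U=\pv{Sl}$, and part \ref{i:obs-1}, taken modulo $p$, if
  $\pv U=\pv{Ab}_p$. Thus $K$ and $L$ are \pv V-separable.

  Suppose next that $n\notin X$. Every homomorphism from $A^+$ into a
  member of \pv V factors through a pair of homomorphisms
  $\varphi:A^+\to S\circ T$ and $\chi:A^+\to U$, where $S,T\in\pv{Com}$,
  $U\in\pv{DO}\cap\overline{\pv{Mab}}$, and $\chi$ is onto. Choose
  $m\ge2$ such that all $m$th powers in $S$, $T$, and $U$ are
  idempotent. By Lemma~\ref{l:witness} and \eqref{eq:connect}, there are
  $u_1\in PM$ and $v_1\in RQ$ that label closed paths at $0$ in
  $\Cl C_m$ and have the same illumination. Put $u_2=u_1v_1^\flat$ and
  $v_2=v_1u_1^\flat$. By \eqref{eq:flat}, we have
  $\nu_m(u_2)=\nu_m(v_2)$. Let
  \begin{equation}
    \label{eq:z}
    z=\Bigl(\prod_{b\in B}\bar bb\Bigr)^m\in M_0 .
  \end{equation}
  Then $zu_2z\in K$ and $zv_2z\in L$, and $\varphi$ identifies these two
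  words by Lemma~\ref{l:wreath}\ref{i:wreath-2}.

  The idempotent $e=\chi(z)$ has every generator of $U$ as a factor.
  Since the regular \Cl J-classes of $U$ are subsemigroups, it lies in
  the minimum ideal of $U$ (see \cite[Section~8.1]{Almeida:book}). This
  ideal is the product of a rectangular band and a group, so that
  $set=st$ for any two of its elements $s$ and $t$. Hence
  $w\mapsto e\chi(w)e$ is a homomorphism into the maximal subgroup at
  $e$, which is metabelian of exponent dividing $m$. By
  Lemma~\ref{l:wreath}\ref{i:wreath-1}, we get
  $\chi(zu_2z)=\chi(zv_2z)$. Thus $K$ and $L$ are not \pv V-separable.
\end{proof}

A pseudovariety that contains a nontrivial monoid contains \pv{Sl} or
some $\pv{Ab}_p$. We therefore have the following special cases.

\begin{Cor}
  \label{c:pointlike}
  The pointlike problem is undecidable for $\pv U*\pv{Ab}$ and for
  $\pv U*\pv{Com}$ whenever $\pv U\subseteq\pv{Com}$ contains a
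  nontrivial monoid. In particular, it is undecidable for
  $\pv{Sl}*\pv{Ab}$, for \pv{Mab}, and for $\pv{Com}*\pv{Com}$. It is
  also undecidable for $\pv{DO}\cap\overline{\pv{Mab}}$ and, for every
  prime $p$, for the finite metabelian $p$-groups.\qed
\end{Cor}

Thus, although reducibility passes from \pv H to
$\pv{DO}\cap\overline{\pv H}$ by \cite{ACZ}, no choice of signature can
turn this into an algorithm when $\pv H=\pv{Mab}$. By contrast, the
larger pseudovariety $\overline{\pv{Mab}}$ has computable pointlike
sets~\cite{vGS}.

\section{Undecidability of
  \texorpdfstring{$\pv{Com}*\pv{Com}*\pv{Com}$}{Com*Com*Com}}
\label{sec:membership}

To pass from separation to membership, we need a semigroup in which the
computation of the machine is the only possible obstruction. It will be
the transition semigroup of an automaton that reads $P$, $Q$, and $R$ in
succession.

\begin{Thm}
  \label{t:membership}
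  Membership is undecidable for every pseudovariety \pv V such that
  $$\pv{Sl}*\pv{Ab}_p*\Abq\ \subseteq\ \pv V\ \subseteq\
  \pv{Com}*\pv{Com}*\pv{Com}.$$
\end{Thm}

Consider the two further submonoids
$$D=(M\cup\{[g]\})^*,\qquad
E=\bigl(M\cup\{[\ell]^p:\ell\in\Cl L,\ \ell\ne h\}\bigr)^*.$$
For each of the submonoids $E,D,P_1,\ldots,P_r,Q,R$, fix a strongly
connected nondeterministic automaton that accepts it, with one state as
its only initial and only final state. For $P_0$, take a simple path.
We call these automata \emph{segments}, and denote them like the
languages they accept. The initial state of a segment is its
\emph{entry}. Join consecutive segments by paths of length two, called
\emph{bridges}, so as to obtain an automaton $\Cl B_n$ that accepts
\begin{equation}
  \label{eq:chain}
  E\,[h]\,D\,[f_0]\,P_0\,[f_1]\cdots[f_r]\,P_r\,[f_{r+1}]\,Q\,[g]\,R .
\end{equation}

For $k\ge1$, let $\psi_k$ be the homomorphism that records
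$\theta_{q^k}$ and $\nu_{\theta_{q^k}}$ modulo $p$. Its image is a group
from $\pv{Ab}_p*\Abq$, and $\psi_k$ factors through $\psi_{k+1}$. For a
state $s$ of a segment, let $V_k(s)$ be the set of values under $\psi_k$
of the paths from the entry to $s$. In $P_0$, this is a singleton. In a
strongly connected segment, the values of the closed paths at the entry
form a subgroup, and $V_k(s)$ is a right coset of it. In both cases,
\begin{equation}
  \label{eq:coset}
  V_k(s)\,\psi_k(a)=V_k(s')
  \quad\text{for every transition }s\xrightarrow{a}s'
  \text{ of the segment}.
\end{equation}

Let $\Cl A_n$ be obtained from $\Cl B_n$ by identifying two states
$s,s'$ of the same segment whenever $V_k(s)=V_k(s')$ for all $k$. For
all sufficiently large $k$, this is equivalent to the single equality
$V_k(s)=V_k(s')$. No states of $P_0$ are identified, since the prefixes
of $w_{x_n}[\alpha_\iota]w_{-x_n}$ are distinguished by $\theta$ and by
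whether they light $\alpha_\iota$. The other segments do not depend on
$n$, so that $\Cl A_n$ can be computed from $n$. By \eqref{eq:coset},
applied in one segment after another,
\begin{equation}
  \label{eq:lift}
  \parbox[c]{.84\textwidth}{every path of $\Cl A_n$ from an entry $o$ to
    a state $t$ has the same value under $\psi_k$ as some path of
    $\Cl B_n$ from $o$ to a state in the class~$t$.}
\end{equation}

\begin{Lemma}
  \label{l:closed}
  Let $n\in X$. If $k$ is sufficiently large, then every path of
  $\Cl A_n$ whose label $x$ satisfies $\psi_k(x)=1$ is closed.
\end{Lemma}

\begin{proof}
  Take $k$ so large that $V_k$ distinguishes the states of $\Cl A_n$
  within each segment, and that Lemma~\ref{l:obstruction} applies to
  $m=q^k$. Let the path lead from $s$ to $t$. If it stays within a
  segment, then $V_k(s)=V_k(t)$ by \eqref{eq:coset}, and so $s=t$. We
  assume that it uses an edge of a bridge, and derive a contradiction.

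  Let $[\ell]$ label the first such bridge, and let $o$ be the entry of
  the segment preceding it. The state $s$ lies in this segment or in the
  middle of the bridge. Let $w$ label a path of $\Cl B_n$ from $o$ to a
  state in the class $s$. By \eqref{eq:lift}, some word $w'$ labels a
  path of $\Cl B_n$ from $o$ to a state in the class $t$ and satisfies
  $\psi_k(w')=\psi_k(wx)=\psi_k(w)$. Both $w$ and $w'$ are prefixes of
  products of blocks. For such a word, the two edges in \eqref{eq:read}
  count, respectively, the blocks of a given lamp that are begun and
  those that are completed at a given position. All these numbers are
  therefore the same modulo $p$ for $w$ and~$w'$.

  No segment lights the lamp of the bridge that follows it. If $s$ lies
  in the segment, then $w$ begins no block $[\ell]$, whereas $w'$ begins
  one on the bridge. If $s$ is in the middle of the bridge, then $w$
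  completes no block $[\ell]$, whereas $w'$ completes one on the bridge.
  In both cases, $w'$ must begin another block $[\ell]$ after the
  bridge. Inspecting \eqref{eq:chain}, we see that $\ell$ is a pin and
  that $w'$ reaches the segment $R$. In particular, $w'$ crosses the
  bridge $[g]$. If $o$ were the entry of one of $P_0,\ldots,P_r$, then
  $w'$ would complete exactly one block $[g]$ and $w$ would complete
  none. Hence $o$ is the entry of~$D$.

  It follows that $w$ completes no pin, arrival, or departure, and that
  $$w'=d\,u\,v\,[g]\,w''\qquad(d\in D,\ u\in P,\ v\in Q),$$
  where $w''$ is a prefix of a word of $R$. Each pin occurs once in $u$,
  and so it must also be completed in $w''$ at the same position. But
  $w''$ lights all its pins at a single position. Thus all the pins of
  $u$ are lit at the position where $u$ starts. Measuring positions from
  there, Lemma~\ref{l:obstruction}\ref{i:obs-1} shows that the blocks
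  completed by $w'$ have total weight $1$. Those completed by $w$ have
  total weight $0$. This is impossible, as the two weights agree
  modulo~$p$.
\end{proof}

\begin{Lemma}
  \label{l:trivial}
  Let $n\notin X$ and $m\ge2$. There is a word $x\in DPQ[g]R$ such that
  $\nu_m(x)\equiv0\pmod m$.
\end{Lemma}

\begin{proof}
  Let $u\in P$ be given by Lemma~\ref{l:witness}. In $\Cl C_m$, it leads
  from $0$ to a site $y_0$, and $[g]$ leads from $y_0$ to a site $y_1$.
  Both sites have position $0$. Let $v\in Q$ and $w\in R$ label the
  closed paths given by that lemma at $y_0$ and $y_1$, respectively. By
  \eqref{eq:connect}, some $w'\in M_0$ leads from $y_1$ to $0$, and some
  $d\in D$ labels a closed path at $0$ whose illumination is the single
  pair $(g,y_0)$. The word
  $$x'=d^{m-1}\,u\,v^{m-1}\,[g]\,w^{m-1}w'$$
  labels a closed path at $0$, and all multiplicities in its
  illumination are divisible by $m$. By \eqref{eq:flat}, we have
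  $\nu_m(x')\equiv\nu_m(x'^{\,\flat})\pmod m$. So we may take
  $x=(x'^{\,\flat})^{m-1}x'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:membership}]
  Let $\eta:A^+\to S_n$ map each word to the binary relation that it
  induces on the states of $\Cl A_n$, where $S_n$ is the semigroup of
  all these relations. We show that $S_n\in\pv V$ if and only if
  $n\in X$.

  Suppose that $n\in X$, and take $k$ as in Lemma~\ref{l:closed}. Let
  $u$ and $v$ be words with the same value under $\psi_k$, whose paths
  in the Cayley graph of $\psi_k$ have the same set of edges. Assume
  that $u$ labels a path of $\Cl A_n$ from $s$ to $t$. By the lemma, two
  prefixes of $u$ with the same value under $\psi_k$ lead to the same
  state along this path. Hence the path induces a label-preserving
  morphism from the subgraph of the Cayley graph traced by $u$ to
  $\Cl A_n$. This morphism sends the path of $v$ to a path from $s$ to
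  $t$. By symmetry, $\eta(u)=\eta(v)$. Therefore $S_n$ divides a
  semidirect product of a semilattice by the image of $\psi_k$, and so
  $S_n\in\pv{Sl}*\pv{Ab}_p*\Abq$.

  Now suppose that $n\notin X$, and assume that
  $S_n\in\pv{Com}*(\pv{Com}*\pv{Com})$. Then $\eta$ factors through a
  homomorphism $\varphi:A^+\to S\circ U$, where $S\in\pv{Com}$ and
  $U\in\pv{Com}*\pv{Com}$. Write $\varphi(w)=(F_w,\tau(w))$. In turn,
  $\tau$ factors through a homomorphism into a wreath product of two
  finite commutative semigroups. Choose $m\ge2$ such that all $m$th
  powers in these two semigroups are idempotent.

  Let $x$ be given by Lemma~\ref{l:trivial}, and let
  $y=t_1^{m^2}\in D$. Then $\nu_m(x)\equiv\nu_m(y)\equiv0\pmod m$. Both
  words are products of blocks other than $[h]$. By \eqref{eq:connect}
  and the definition of $E$, some $e\in E$ labels a closed path at $0$
  in $\Cl C_m$ that traverses at least $m$ times each edge used by $x$
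  or~$y$. With $z$ as in \eqref{eq:z}, put
  $$w=z\,e\,[h]\,(\bar hh)^{m-1}\in E[h]D .$$
  This word labels a closed path at $0$ in $\Cl C_m$. By
  Lemma~\ref{l:wreath}\ref{i:wreath-2}, we have
  $\tau(wx)=\tau(w)=\tau(wy)$. Since $S$ is commutative, both
  $\varphi(wxy)$ and $\varphi(wyx)$ are equal to
  $$\bigl(t\mapsto F_w(t)\,F_x(t\tau(w))\,F_y(t\tau(w)),\
  \tau(w)\bigr).$$
  Hence $\eta(wxy)=\eta(wyx)$.

  The word $wyx$ lies in the language \eqref{eq:chain}, and so it is
  accepted by $\Cl A_n$. It remains to check that $wxy$ is not. No
  bridge contains the letter $t_1$, so that an accepting path would read
  the suffix $y$ inside the segment $R$. As $\theta(R)=\{0\}$, all paths
  of $\Cl B_n$ from the entry of $R$ to a given state have the same
  value under $\theta$, which is $0$ or a basis vector up to sign.
  States identified in $\Cl A_n$ have the same such value. Thus
  $y=t_1^{m^2}$ labels no path in this segment of $\Cl A_n$. This
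  contradiction shows that $S_n\notin\pv V$.
\end{proof}

\begin{Cor}
  \label{c:three}
  It is undecidable whether a finite semigroup divides a wreath product
  of three finite commutative semigroups. The pseudovarieties
  $\pv{Sl}*\pv{Ab}*\pv{Ab}$ and $\pv{Com}*\pv{Ab}*\pv{Ab}$ are also
  undecidable.\qed
\end{Cor}

Both \pv{Sl} and \pv{Ab} are tame, and $\pv{Ab}*\pv{Ab}$ is decidable,
as is $\pv{Sl}*\pv{Ab}$ by the computability of the Abelian kernel
\cite{Delgado}. So $\pv{Sl}*\pv{Ab}*\pv{Ab}$ is an undecidable product
of tame pseudovarieties that becomes decidable when any one factor is
omitted.

The same automata settle the type~II problem for metabelian groups.

\begin{Cor}
  \label{c:kernel}
  Let \pv H be a pseudovariety of groups such that
  $\pv{Ab}_p*\Abq\subseteq\pv H\subseteq\pv{Mab}$. Then the
  \pv H-kernel of a finite monoid is not computable, and \pv H is not
  tame for any implicit signature.
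\end{Cor}

\begin{proof}
  Consider the transition monoid of $\Cl A_n$. If $n\in X$ then, by
  Lemma~\ref{l:closed}, every element of its \pv H-kernel is contained
  in the identity relation. If $n\notin X$, apply Lemma~\ref{l:trivial}
  with $m=k!$ for $k=2,3,\ldots$. Infinitely many of the resulting words
  induce the same relation. By Lemma~\ref{l:wreath}\ref{i:wreath-1},
  this relation belongs to the \pv H-kernel, and it relates the entry of
  $D$ to the entry of $R$. Hence the kernel is not computable. For the
  last assertion, recall that a tame pseudovariety is hyperdecidable
  \cite{AS}, and that computing the kernel is the instance of
  hyperdecidability given by the graph with a single loop.
\end{proof}

Finally, we translate this result into the language of profinite
topologies. It should be compared with the fact that every finitely
generated subgroup of a free metabelian group is closed
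\cite{Coulbois,Alperin}.

\begin{Cor}
  \label{c:closure}
  There is a free metabelian group of finite rank for which it is
  undecidable whether $1$ belongs to the profinite closure of a given
  product of cosets of finitely generated subgroups.
\end{Cor}

\begin{proof}
  Take the free metabelian group on $A$. By Lemmas~\ref{l:closed},
  \ref{l:trivial}, and~\ref{l:wreath}\ref{i:wreath-1}, the closure of
  the image of $DPQ[g]R$ contains $1$ if and only if $n\notin X$. In a
  finite group, every submonoid is a subgroup. So this closure does not
  change if $D,P_1,\ldots,P_r,Q,R$ are replaced by the subgroups that
  they generate. These subgroups do not depend on $n$, and they are
  finitely generated, because a rational subset of a group generates a
  finitely generated subgroup~\cite{AnS}.
\end{proof}

\end{document}
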